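# Joint Distribution of Ages of Information in Multi-hop Networks: Exact Solution and Universal Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Poisson sources whose status updates reach a monitor through $n$ bufferless servers in series. To our knowledge, the joint distribution of the $N$ Ages of Information (AoI) has been known only for $n=1$. Without preemption, even the average AoI of a single source has been known only for $n\le 3$. We solve this system for all $N$ and $n$. For exponential service times with arbitrary rates, with or without preemption, we obtain the joint distribution in terms of a Fredholm Pfaffian built from one explicit density. Under preemption, it reduces to a determinant of order $n+1$. We then remove the exponential assumption. For every service time distribution with mean $m$ and variance $\sigma^2\in(0,\infty)$, the age vector, centered by $nm$ and divided by $\sigma\sqrt n$, converges to an explicit law. This law depends only on the queueing discipline and on the traffic shares of the sources. Finally, we prove that under preemption and exponential service the ages of different sources are negatively associated. This holds for every $n$, and also for networks of overwriting relays on any directed graph.

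## I. Introduction

The AoI of a source at a monitor is the time elapsed since the generation of the freshest update that the monitor has received from it [1]. Sources that share a network have dependent ages, so a monitor that combines their updates needs the joint distribution of these ages. Abd-Elmagid and Dhillon [4] extended the stochastic hybrid system (SHS) method of [2], [3] to joint moments and joint moment generating functions (MGFs). Their equations apply to any finite-state Markov model, and they solved them for a single bufferless server.

Two obstacles separate this from a solution for a network. The direct SHS model of $N$ sources and $n$ servers has $(N+1)^n$ discrete states, and it requires memoryless service. In this paper, we overcome the first obstacle exactly, and the second in the limit of many hops, for bufferless servers in series.

### A. Related Work

The relevant literature falls into three groups.

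*Joint analysis of ages.* For one preemptive server, the correlation coefficient was derived in [5], and the joint Laplace transform for general service times in [6]. The joint MGF for one exponential server under three disciplines was derived in [4]. It was found there that the ages are negatively correlated under preemption, and may be positively correlated without it.

*Ages in multi-hop networks.* For one source and a line of preemptive exponential servers, Yates [3] showed that the age is a sum of independent exponential variables. Without preemption, the average age was computed for two servers, and for three identical servers, in [7], [8]. Sinha et al. [9] gave a recursion for the mean peak age for any number of servers, and noted that the SHS equations become intractable beyond three. Means and orders of growth are known for networks whose links fire according to renewal processes [10], [11], which is a different model.

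*Coalescing particles.* Our tools come from this area. Coalescing random walks and Brownian motions form Pfaffian point processes [14], [15], and Śniady [16] proved the empty-interval Pfaffian formula for the basin boundaries of general skip-free systems. Lemma 1 below is a version of these results, and we claim no novelty for its Pfaffian structure. Theorem 2 uses the free-fermion structure of coalescence, which was applied to counting statistics in [17]. Bounding the particle density at a small positive time, as we do for Theorem 3, is an idea from [18]. Disjoint-occurrence inequalities, which we use for Theorem 4, were applied to coalescing walks in [19].

**Table I. Results for bufferless servers in series.**

| | One hop | $n$ hops |
|---|---|---|
| One source, preemption | [2] | [3] |
| One source, no preemption | [2] | Mean for $n\le3$ [7], [8]; distribution and mean for all $n$: this paper |
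| Joint law, exponential service | [4], [5] | This paper |
| Joint law, general service | [6] (preemption) | This paper ($n\to\infty$) |

### B. Contributions

*The exact joint distribution.* Theorem 1 gives the joint distribution of the ages for any numbers of sources and hops and any rates, with and without preemption. Theorem 2 turns the preemptive formula into a determinant of order $n+1$. We also show that the order of the servers is irrelevant, and we obtain the average age of the non-preemptive line for every $n$.

*A universal limit for general service times.* Theorem 3 is a central limit theorem for the age vector which requires only a finite, positive variance. The limit is explicit and does not involve the total arrival rate or the shape of the service time distribution.

*The sign of the dependence.* Theorem 4 strengthens the negative correlation found in [4], [5] for source-agnostic preemption to negative association, and extends it from one server to overwriting relays on any topology.

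### C. Challenges in Passing from One Hop to Many

When two packets meet at a bufferless server, only one continues. We therefore regard packets as coalescing particles, with the hop index playing the role of time. For exponential service, both disciplines produce the same coalescing system and differ only in which member of each cluster survives.

For general service times, this description is no longer exact. Each collision displaces the cluster, and the system is not monotone in its input. A chain of collisions could in principle remove all packets from a long interval. The main step in proving Theorem 3 is a convexity estimate which charges at most one mean service time to each discarded packet. This rules out such chains under a second moment assumption alone.

### D. Organization

Section II presents the model. Section III solves it for exponential service times. Section IV treats general service times and the sign of the dependence, and Section V concludes. The proofs are in the Appendix.

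### E. Notations

We write $\mathbf 1(\cdot)$ for the indicator, $x^+=\max(x,0)$, and $\mathbf I$ for the identity matrix. The Pfaffian of the antisymmetric matrix with entries $a_{ij}$ above the diagonal is $\operatorname{Pf}[a_{ij}]$. For a density $f$, we put $\bar F(x)=\int_x^\infty f$, and $U,U_1,U_2,\dots$ are independent variables with density $f$. The letter $C$ denotes a constant that may change from line to line.

## II. System Model and Problem Statement

### A. Network Model

Source $c\in\{1,\dots,N\}$ generates packets according to a Poisson process of rate $\lambda_c$. Put $\lambda=\sum_c\lambda_c$ and $p_c=\lambda_c/\lambda$. Packets visit nodes $1,\dots,n$ in order and are then delivered to the monitor. Each node holds at most one packet. We use two of the disciplines of [4].

- **LCFS-PS** (preemption in service): a packet that finds the node busy enters service, and the packet in service is discarded.
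- **LCFS-NP** (no preemption): a packet that finds the node busy is discarded.

Service times are independent, and their laws do not depend on the source. In the *memoryless model*, they are exponential with rate $\mu_j$ at node $j$, and we put $\mu_0=\lambda$. In the *general model*, they are all distributed as a positive variable $S$ with mean $m$ and variance $\sigma^2\in(0,\infty)$.

Consider the infinite-server queue in which each packet stays for the sum of its $n$ service times. It is empty at arbitrarily early times, and the network is empty whenever it is. This defines the stationary regime as a shift-invariant function of the generation and service times. The delivery rate is positive, since a packet that is alone in the infinite-server queue throughout its stay is delivered.

### B. Problem Statement

Let $\Delta_c$ be the stationary AoI of source $c$ at the monitor. We seek the law of $(\Delta_1,\dots,\Delta_N)$.

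Let $T_1<T_2<\cdots$ be the current ages of all packets delivered so far. The dynamics ignore source indices, so the indices of these packets are i.i.d. with law $(p_c)$ and independent of $(T_k)$. Let $\kappa_c$ be the first position at which $c$ appears in this i.i.d. sequence. Then $\Delta_c=T_{\kappa_c}$, and

$$
\mathbb P[\Delta_c>t_c\ \forall c]=\mathbb E\prod_{k\ge1}\big(1-q(T_k)\big),\qquad q(x)=\sum_{c=1}^Np_c\mathbf 1(x\le t_c). \tag{1}
$$

The problem is therefore to identify the point process $(T_k)$.

## III. Joint Analysis of Age Processes in Memoryless Multi-hop Networks

### A. A Pfaffian Point Process

Let $f$ be a Lipschitz density with $f(x)+|f'(x)|\le Ce^{-\alpha|x|}$ for some $\alpha>0$. Let $\Phi:\mathbb R\to\mathbb R$ be a random nondecreasing step function with locally finitely many jumps, no fixed jump point, and $\Phi(\pm\infty)=\pm\infty$. We call $\Phi$ a *Karlin–McGregor (KM) map with density $f$* if

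$$
\mathbb E\,h\big(\Phi(s_1),\dots,\Phi(s_k)\big)=\mathbb E\,h(s_1+U_1,\dots,s_k+U_k) \tag{2}
$$

for all $k$, all real $s_1,\dots,s_k$, and all bounded antisymmetric functions $h$.

The *boundary process* $\tau=\{\tau_1<\tau_2<\cdots\}$ of $\Phi$ consists of the points $-g$, where $g$ is a jump point with $\Phi(g-)\le0$. Define

$$
B(x,y)=\int_0^\infty\big[f(y-w)\bar F(x-w)-f(x-w)\bar F(y-w)\big]\,dw, \tag{3}
$$

$$
\mathbf K(x,y)=\begin{bmatrix}B(x,y)-\operatorname{sgn}(y-x)&\partial_yB(x,y)\\ \partial_xB(x,y)&\partial_x\partial_yB(x,y)\end{bmatrix}.
$$

For a measurable $q:\mathbb R\to[0,1]$ that vanishes on a right half-line, define the Fredholm Pfaffian

$$
\mathcal D_f[q]=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\int_{\mathbb R^k}\operatorname{Pf}\big[\mathbf K(x_i,x_j)\big]_{i,j=1}^k\prod_{i=1}^kq(x_i)\,dx. \tag{4}
$$

**Lemma 1.** *Let $\tau$ be the boundary process of a KM map with density $f$. For $x_1<\dots<x_{2k}$,*

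$$
\mathbb P\big[\tau\cap(x_{2i-1},x_{2i})=\varnothing,\ i=1,\dots,k\big]=\operatorname{Pf}\big[1-B(x_i,x_j)\big]. \tag{5}
$$

*The correlation functions of $\tau$ are $\varrho_k=\operatorname{Pf}[\mathbf K(x_i,x_j)]_{i,j=1}^k$. The series (4) converges absolutely and equals $\mathbb E\prod_k(1-q(\tau_k))$. In particular, the law of $\tau$ depends only on $f$.*

*Proof:* See Appendix A. ∎

Let $E_0,\dots,E_n$ be independent exponential variables with rates $\mu_0,\dots,\mu_n$. Define

$$
f^{\rm PS}=\text{density of }E_1+\dots+E_n+E_0,\qquad f^{\rm NP}=\text{density of }E_1+\dots+E_n-E_0 .
$$

**Lemma 2.** *In the memoryless model, the following hold.*

*(i) Under LCFS-PS, $T_k=\tau_k$ for the boundary process of a KM map with density $f^{\rm PS}$.*

*(ii) Under LCFS-NP, $T_k=\tau_{k+1}$ for the boundary process of a KM map with density $f^{\rm NP}$.*

*(iii) Under LCFS-PS, $(T_k)$ has the law of the sequence of delivery times of the same network started empty at time 0.*

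*Proof:* See Appendix B. ∎

### B. Stationary Joint Distribution

**Theorem 1.** *In the memoryless model, let $N$, $n$ and the rates be arbitrary, and let $q$ be as in (1). Under LCFS-PS, with $f=f^{\rm PS}$,*

$$
\mathbb P[\Delta_c>t_c\ \forall c]=\mathcal D_f[q]. \tag{6}
$$

*Under LCFS-NP, with $f=f^{\rm NP}$,*

$$
\mathbb P[\Delta_c>t_c\ \forall c]=-\lim_{a\uparrow1}\int_{\mathbb R}\frac{d_s\,\mathcal D_f\big[\max(aq,\mathbf 1_{(-\infty,s]})\big]}{1-aq(s)} . \tag{7}
$$

Since $q$ is a step function, the Stieltjes integral in (7) is a sum of at most $N+1$ differences of values of $\mathcal D_f$.

*Proof:* Equation (6) follows from (1) and Lemmas 1 and 2. For (7), Lemma 1 gives
$$\mathcal D_f[\max(aq,\mathbf 1_{(-\infty,s]})]=\mathbb E\Big[\mathbf 1(\tau_1>s)\prod_{k\ge1}(1-aq(\tau_k))\Big].$$
Minus the integral in (7) thus equals $\mathbb E\prod_{k\ge2}(1-aq(\tau_k))$. Let $a\uparrow1$ and use (1) and Lemma 2(ii). ∎

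**Corollary 1.** *Under either discipline, the joint law of the ages does not depend on the order of the servers. Under LCFS-PS with $(p_c)$ fixed, it is symmetric in all of $\lambda,\mu_1,\dots,\mu_n$.*

*Proof:* The densities $f^{\rm PS}$ and $f^{\rm NP}$ have these symmetries. ∎

**Corollary 2.** *Let $N=1$ under LCFS-NP, and put $f=f^{\rm NP}$. Then*

$$
\mathbb P[\Delta_1>t]=\bar F(t)\big(1-\Lambda(t)\big)+2\int_{-\infty}^tf(x)\big(1-B(x,t)\big)dx, \tag{8}
$$

*where $\Lambda(t)=\frac12(1-\bar F(t)^2)+2\int_{-\infty}^t(t-u)f(u)^2du$. The average age is*

$$
\mathbb E\Delta_1=\mathbb EU+\tfrac52\big(\mathbb EU-\mathbb E\min(U_1,U_2,U_3)\big)-\mathbb E\big[f(U_1)\,((U_2-U_1)^+)^2\big]. \tag{9}
$$

*If all $\mu_j$ equal $\mu$, then as $n\to\infty$,*

$$
\mathbb E\Delta_1=\frac n\mu+\frac{27}{8\mu}\sqrt{\frac n\pi}+o(\sqrt n). \tag{10}
$$

*Proof:* See Appendix C. ∎

Under preemption, the series (6) can be summed. For $q\in[0,1]$, put $\tilde\mu_j=\mu_j$ for $j<n$ and $\tilde\mu_n=(1-2q)\mu_n$. Let $\mathbf M,\mathbf W,\mathbf C$ be the matrices indexed by $0,\dots,n$ whose only nonzero entries are

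$$
M_{jj}=\tilde\mu_j,\quad M_{j,j-1}=-\mu_j,\quad W_{j-1,j}=-W_{j,j-1}=\tilde\mu_j,\quad C_{j,j-1}=1,\quad C_{0n}=-1 .
$$

Put $\mathbf H(q)=\begin{bmatrix}\mathbf 0&\mathbf M\\ \mathbf M^{\rm T}&\mathbf W\end{bmatrix}$.

**Theorem 2.** *In the memoryless model under LCFS-PS, number the sources so that $0=t_0\le t_1\le\dots\le t_N$, and put $q_i=p_i+\dots+p_N$. Then*

$$
\mathbb P[\Delta_c>t_c\ \forall c]^2=\frac{e^{-t_N\sum_{j=0}^n\mu_j}}{2}\,\det\left(\begin{bmatrix}\mathbf I&-\mathbf C\end{bmatrix}e^{(t_1-t_0)\mathbf H(q_1)}\cdots e^{(t_N-t_{N-1})\mathbf H(q_N)}\begin{bmatrix}\mathbf I\\ \mathbf I\end{bmatrix}\right). \tag{11}
$$

*Proof:* See Appendix D. ∎

Thus $N$ matrix exponentials of order $2n+2$ replace a linear system over $(N+1)^n$ states.

**Remark 1.** For $N=1$, (5) gives $\mathbb P[\Delta_1>t]=\bar F(t)$ under LCFS-PS, which is the result of [3]. For $n=1$, Lemma 2(iii) shows that $(T_k)$ is a renewal process with increments distributed as $E_0+E_1$. Summing over the order in which the sources first appear then gives [4, Theorem 3].

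## IV. General Service Times and Dependence Between the Ages

### A. A Universal Limit

Arratia [12] constructed, for each $t>0$, a random nondecreasing step function $\varphi_t$ with locally finitely many jumps, such that $\varphi_t(x_1),\dots,\varphi_t(x_k)$ are the positions at time $t$ of coalescing standard Brownian motions started from $x_1,\dots,x_k$. The probability density that $k$ Brownian motions reach given positions without colliding is the determinant of the one-particle densities [13]. Hence $\varphi_1$ is a KM map with the standard normal density. Let $\zeta_1<\zeta_2<\cdots$ be its boundary process, taken independent of $(\kappa_c)$.

**Theorem 3.** *In the general model, fix the rates $\lambda_c$ and the law of $S$. As $n\to\infty$,*

$$
\left(\frac{\Delta_c-nm}{\sigma\sqrt n}\right)_{c=1}^N\ \Longrightarrow\ \begin{cases}(\zeta_{\kappa_c})_{c=1}^N&\text{under LCFS-PS},\\[2pt] (\zeta_{\kappa_c+1})_{c=1}^N&\text{under LCFS-NP}.\end{cases}
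$$

*The joint survival functions of these limits are given by (6) and (7), respectively, with $f$ the standard normal density.*

*Proof:* See Appendix E. ∎

### B. Negative Association on Arbitrary Topologies

An *overwriting network* consists of finitely many sources, monitors and relays. Each relay stores one packet. There are independent Poisson clocks of three kinds, with arbitrary rates:

- at a clock $(c\to v)$, source $c$ writes a fresh packet into relay $v$;
- at a clock $(u\to v)$, the content of relay $u$ is copied over that of relay $v$;
- at a clock $(v\to d)$, monitor $d$ reads relay $v$.

The stationary content of a relay is found by tracing the most recent writes backward in time, and it is void if the trace never reaches a source. Let $\Delta_{c,d}\in(0,\infty]$ be the age of the freshest packet of source $c$ that monitor $d$ has read.

The memoryless LCFS-PS line is a special case, because on a line a repeated copy of the same packet changes nothing.

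**Theorem 4.** *In any overwriting network, let $I$ and $J$ be disjoint sets of sources. For all bounded continuous coordinatewise nondecreasing functions $h_1$ and $h_2$,*

$$
\operatorname{Cov}\Big(h_1\big((\Delta_{c,d})_{c\in I,\,d}\big),\ h_2\big((\Delta_{c,d})_{c\in J,\,d}\big)\Big)\le0 .
$$

*Proof:* See Appendix F. ∎

In particular, in the memoryless LCFS-PS line of any length, $\operatorname{Cov}(\Delta_c,\Delta_{c'})\le0$ for $c\ne c'$, and $\mathbb P[\max_c\Delta_c\le t]\le\prod_c\mathbb P[\Delta_c\le t]$. The inequality of Theorem 4 survives weak limits. It therefore also holds for the LCFS-PS limit in Theorem 3, which is the same for every service time distribution.

### C. Additional Discussion and Insights

First, the cost of forgoing preemption grows with the path length. With preemption, one source has average age $1/\lambda+n/\mu$ [3]. By (10), the non-preemptive line exceeds this by about $1.90\sqrt n/\mu$.

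Second, on a long path, increasing all generation rates by a common factor has no effect on the scale $\sqrt n$. Only the shares $p_c$ enter the limit.

Third, the limit is in general not Gaussian. By the self-duality of coalescing Brownian motions, $\zeta$ is their configuration at time 1 when they start from a half-line. Thinning it with probability $1/2$ gives annihilating Brownian motions [14], [15], whose extreme particle has the law of the largest real eigenvalue of a large real Gaussian matrix [22]. Hence, under LCFS-PS, the age of a source with $p_c=1/2$ has this eigenvalue law as its limit, up to sign and scale.

## V. Conclusion

We determined the joint distribution of the ages of any number of sources across any number of bufferless exponential servers in series, with and without preemption. We showed that the same formulas, with a Gaussian density, give the many-hop limit for every service time distribution of finite positive variance. We also proved negative association for overwriting networks of any topology.

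Theorem 3 asserts convergence in distribution, and we have not proved convergence of moments for general service times. Our exact formulas do not cover source-aware preemption or traffic that joins at intermediate nodes.

## Appendix

### A. Proof of Lemma 1

Put $b(u,v)=\operatorname{sgn}(v-u)\mathbf 1(\min(u,v)\le0)$. For $x<y$, almost surely
$$\mathbf 1\big(\tau\cap(x,y)\neq\varnothing\big)=b\big(\Phi(-y),\Phi(-x)\big).$$
Conditioning on the smaller argument of $b$ shows that $\mathbb E\,b(U_1-y,U_2-x)=B(x,y)$.

*Empty intervals.* Put $b_{ij}=b(\Phi(-x_j),\Phi(-x_i))$. The points of $\tau$ cut $x_1,\dots,x_{2k}$ into consecutive blocks. For $i<j$, the entry $1-b_{ij}$ indicates that $x_i$ and $x_j$ lie in the same block. In even dimension, $\operatorname{Pf}[1]=1$. Hence $\operatorname{Pf}[1-b_{ij}]$ is the indicator that all blocks have even size, which is the event in (5).

The formula for the Pfaffian of a sum [21] gives, for any antisymmetric array,
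$$
\operatorname{Pf}[1-b_{ij}]=\sum_{|I|\text{ even}}\epsilon_I\operatorname{Pf}[b_{ij}]_{i,j\in I},
$$
with signs $\epsilon_I$ that depend only on $I$. Each term is an antisymmetric function of $(\Phi(-x_i))_{i\in I}$. By (2), we may replace these variables by the independent variables $U_i-x_i$. Each index occurs once in each monomial of the Pfaffian, so the expectation of the term is $\epsilon_I\operatorname{Pf}[B(x_i,x_j)]_{i,j\in I}$. Summing over $I$ proves (5).

*Correlation functions.* Take $k$ disjoint cells $(y_i,y_i+h)$, and let $\mathbf A$ be the matrix in (5) for their endpoints. Let $\mathbf J$ be block diagonal with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. By inclusion–exclusion and the same summation formula, the probability that all cells are occupied is $\operatorname{Pf}(\mathbf J-\mathbf A)$.

The functions $\partial_xB$, $\partial_yB$ and $\partial_x\partial_yB$ are continuous. Subtracting row and column $2i-1$ from row and column $2i$ therefore gives
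$$\operatorname{Pf}(\mathbf J-\mathbf A)=h^k\big(\operatorname{Pf}[\mathbf K(y_i,y_j)]+o(1)\big),$$
locally uniformly for distinct $y_i$. Since $\tau$ is simple, the number of occupied dyadic cells in an interval increases to the number of its points as $h\downarrow0$. Monotone convergence identifies $\varrho_k$ as the density of the $k$-th factorial moment measure.

*Convergence.* From (3), we have $|B|\le1$, $|\partial_xB|\le Ce^{\alpha x}$, $|\partial_yB|\le Ce^{\alpha y}$ and $|\partial_x\partial_yB|\le Ce^{\alpha(x+y)}$. Hadamard's inequality gives $\varrho_k\le C^k(2k)^{k/2}\prod_ie^{\alpha y_i}$. Thus (4) converges absolutely, and expanding $\prod_k(1-q(\tau_k))$ shows that its expectation is (4). ∎

### B. Proof of Lemma 2

Let $\mathcal P_0$ be the set of generation times. By memorylessness, we may let node $j$ complete its current service at the points of an independent Poisson process $\mathcal P_j$ of rate $\mu_j$. For $j\ge1$, let $\theta_j(s)$ be the first point of $\mathcal P_j$ after $s$. Put $\Theta=\theta_n\circ\dots\circ\theta_1$.

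Among the packets that reach node $j$ between two consecutive points of $\mathcal P_j$, exactly one is forwarded. It is the last one under LCFS-PS and the first one under LCFS-NP. Call a maximal set of generation times with the same value of $\Theta$ a *cluster*. By induction on the nodes, each cluster yields one delivery, at that value of $\Theta$. The delivered packet is the last member under LCFS-PS and the first member under LCFS-NP.

Put $\Phi=\Theta\circ\theta_0$, where $\theta_0(s)$ is the first generation time after $s$ under LCFS-PS, and the last generation time up to $s$ under LCFS-NP. In both cases, the jump points of $\Phi$ are exactly the generation times of the packets that are eventually delivered.

Under LCFS-PS, the packet generated at a jump point $g$ is delivered at time $\Phi(g-)$, so $T_k=\tau_k$. Under LCFS-NP, it is delivered at time $\Phi(g+)$. The jump points with $\Phi(g+)\le0$ are those with $\Phi(g-)\le0$, except the last one. Hence $T_k=\tau_{k+1}$.

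We next verify (2). Let $\theta$ be the next-point map of a Poisson process of rate $\mu$, and let $s_1<\dots<s_k$. The points $u_i=\theta(s_i)$ are distinct exactly when $s_1<u_1\le s_2<u_2\le\dots\le s_k<u_k$. On this set their density is $\prod_i\mu e^{-\mu(u_i-s_i)}$. For $u_1<\dots<u_k$, the indicator of this set equals $\det[\mathbf 1(u_j>s_i)]$. Therefore
$$
\mathbb E\,h(\theta(s_1),\dots,\theta(s_k))=\int_{u_1<\dots<u_k}h(u)\det\big[\mu e^{-\mu(u_j-s_i)}\mathbf 1(u_j>s_i)\big]du .
$$
This is (2) with an exponential density. The previous-point map is handled by reflection. Both sides of (2) are antisymmetric in $s$, so (2) is preserved when independent maps are composed, and the densities convolve. The densities $f^{\rm PS}$ and $f^{\rm NP}$ are convolutions of at least two one-sided exponential densities, so they have the required regularity. This proves (i) and (ii).

For (iii), let $\theta_j^-(u)$ be the last point of $\mathcal P_j$ up to $u$. Under LCFS-PS, $\Phi(s)\le u$ exactly when $s<\theta_0^-\circ\dots\circ\theta_n^-(u)$. The jump points with $\Phi(g-)\le0$ thus form the image of $(-\infty,0]$ under this composition. After reversing time, this image is the set of delivery times of an initially empty line with input rate $\mu_n$ and service rates $\mu_{n-1},\dots,\mu_0$. By Lemma 1, its law is symmetric in $\mu_0,\dots,\mu_n$, which proves (iii). ∎

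### C. Proof of Corollary 2

Put $A(x,y)=1-B(x,y)$, so that $A(-\infty,y)=\bar F(y)$. Let $\nu(t)$ be the number of points of $\tau$ below $t$. Then $\tau_1$ has density $f$, and $\mathbb P[\tau_2>t]=\bar F(t)+\mathbb P[\nu(t)=1]$. From (3),
$$\varrho_1(x)=f(x)\bar F(x)+2\int_{-\infty}^xf^2,\qquad\text{so}\qquad \mathbb E\nu(t)=\Lambda(t).$$

Apply (5) at the points $-\infty,x,x+h,t$. The probability that $\nu(t)\ge1$ and that all these points lie in $(x,x+h)$ is
$$
\bar F(x)A(x+h,t)-\bar F(x+h)A(x,t)+\bar F(t)A(x,x+h)-\bar F(t).
$$
Summing over cells and letting $h\downarrow0$ gives
$$
\mathbb P[\nu(t)=1]=\int_{-\infty}^t\big[\bar F(x)\partial_xA(x,t)+f(x)A(x,t)-\bar F(t)\varrho_1(x)\big]dx=2\int_{-\infty}^tf(x)A(x,t)dx-\bar F(t)\Lambda(t),
$$
where we integrated the first term by parts. This proves (8).

We have $\mathbb E\tau_2=\mathbb EU+\int\mathbb P[\nu(t)=1]dt$. Put
$$D=\mathbb EU-\mathbb E\min(U_1,U_2,U_3)=\int(\bar F-\bar F^3).$$
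The representation of $B$ in Appendix A gives, for $y>x$,
$$A(x,y)=\bar F(x)\bar F(y)+2\,\mathbb P[U_1\le x,\ U_2-U_1>y-x].$$
Integrating over $y>x$ and averaging over $x=U_3$ yields
$$3\,\mathbb E\big[(U_2-U_1)\mathbf 1(U_1=\min\nolimits_iU_i)\big]=\tfrac32D.$$
Also,
$$\int\bar F\Lambda=\tfrac12D+\mathbb E\big[f(U_1)((U_2-U_1)^+)^2\big].$$
Together these give (9).

For equal rates, the density of $(\mu U-n)/\sqrt n$ converges uniformly to the standard normal density, by the local limit theorem for the gamma law. Its fourth moments are bounded. We can therefore pass to the limit in the last two terms of (9). For the normal density, $D=3/(2\sqrt\pi)$ and the last expectation is $3/(8\sqrt\pi)$. This gives (10). ∎

### D. Proof of Theorem 2

By (1) and Lemma 2(iii), we may start the network empty and regard the $T_k$ as its delivery times.

*A linear equation.* For an even subset $V=\{i_1<\dots<i_{2k}\}$ of $\{0,\dots,n\}$, let $\chi_V(t)$ indicate that all nodes in $(i_1,i_2]\cup\dots\cup(i_{2k-1},i_{2k}]$ are empty at time $t$. Put
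$$
G_V(t)=\mathbb E\Big[\chi_V(t)\prod_{T_k\le t}(1-q(T_k))\Big],\qquad Z=G_\varnothing>0,
$$
and put $G_V=0$ for odd $V$. The required probability is $Z(t_N)$.

Write $V^j=V\triangle\{j-1,j\}$. A point of $\mathcal P_0$ makes $\chi_V$ zero if $0\in V$. For $j\ge1$, the value of $\chi_V$ just after a point of $\mathcal P_j$ is the previous value of $\chi_{V^j}$ if $j\in V$. It is unchanged if $j\notin V$. A point of $\mathcal P_n$ also multiplies the weight by $1-q+q\chi_{\{n-1,n\}}$. Hence

$$
\begin{aligned}
\dot G_V={}&-\mu_0\mathbf 1(0\in V)G_V+\sum_{j=1}^{n-1}\mu_j\mathbf 1(j\in V)(G_{V^j}-G_V)\\
&+\mu_n\big[(1-q)\mathbf 1(n\in V)+q\mathbf 1(n\notin V)\big](G_{V^n}-G_V).
\end{aligned}\tag{12}
$$

In particular, $\dot Z=q\mu_n(G_{\{n-1,n\}}-Z)$.

*Anticommuting operators.* Let $(e_V)$ be a basis indexed by all subsets of $\{0,\dots,n\}$, and put $G=\sum_VG_Ve_V$. Define
$$a_je_V=(-1)^{|V\cap[0,j)|}e_{V\triangle\{j\}},\qquad b_je_V=\begin{cases}a_je_V,&j\in V,\\-a_je_V,&j\notin V.\end{cases}$$
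These $2n+2$ operators anticommute pairwise, with $a_j^2=1$ and $b_j^2=-1$. Moreover, $a_jb_{j-1}e_V=e_{V^j}$, and $(1+a_jb_j)/2$ is the projection onto the sets containing $j$. With $b_{-1}=0$, equation (12) becomes $\dot G=\mathcal HG$, where
$$
\mathcal H=\frac12\sum_{j=0}^n(\mu_j+\tilde\mu_ja_jb_j)(a_jb_{j-1}-1)=\frac12\sum_{j=0}^n\big[\mu_ja_jb_{j-1}-\tilde\mu_j(a_jb_j+b_jb_{j-1})-\mu_j\big].
$$
Omitting terms whose index is out of range, the commutators are
$$
[\mathcal H,a_j]=\tilde\mu_jb_j-\mu_jb_{j-1},\qquad[\mathcal H,b_j]=\tilde\mu_ja_j-\mu_{j+1}a_{j+1}+\tilde\mu_{j+1}b_{j+1}-\tilde\mu_jb_{j-1}.
$$
For the column $\mathbf v=(a_0,\dots,a_n,b_0,\dots,b_n)^{\rm T}$, this says that $[\mathcal H,\mathbf v]=\mathbf H(q)\mathbf v$.

The initial vector $G(0)=\sum_{V\text{ even}}e_V$ is annihilated by $a_j-b_{j-1}$ for $j\ge1$ and by $a_0+b_n$. These are the entries of $[\mathbf I\ \ {-\mathbf C}]\,\mathbf v$. Let $\mathbf R=[\mathbf R_a\ \ \mathbf R_b]$ solve
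$$\dot{\mathbf R}=\mathbf R\,\mathbf H(q(t)),\qquad \mathbf R(0)=[\mathbf I\ \ {-\mathbf C}].$$
Then $\frac d{dt}(\mathbf R\mathbf vG)=\mathcal H(\mathbf R\mathbf vG)$, so $\mathbf R\mathbf vG=0$ at all times.

*The determinant.* Put $\mathbf X=\mathbf R_a+\mathbf R_b$, $\mathbf Y=\mathbf R_a-\mathbf R_b$ and $\Gamma_{ij}=\operatorname{sgn}(j-i)G_{\{i,j\}}$. The coefficients of the vectors $e_{\{j\}}$ in $\mathbf R\mathbf vG=0$ give $\mathbf X\boldsymbol\Gamma+Z\mathbf Y=\mathbf 0$.

The matrix $\mathbf M-\mathbf M^{\rm T}-\mathbf W$ vanishes except for the entry $2q\mu_n$ at $(n-1,n)$ and the entry $-2q\mu_n$ at $(n,n-1)$. As long as $\mathbf X$ is invertible, Jacobi's formula gives
$$
\begin{aligned}
\frac d{dt}\log\det\mathbf X&=\operatorname{tr}\mathbf M+\tfrac12\operatorname{tr}\big[\mathbf X^{-1}\mathbf Y(\mathbf M-\mathbf M^{\rm T}-\mathbf W)\big]\\
&=\sum_j\mu_j-2q\mu_n+2q\mu_n\frac{G_{\{n-1,n\}}}Z=\sum_j\mu_j+2\frac{\dot Z}Z .
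\end{aligned}
$$
Since $\det\mathbf X(0)=\det(\mathbf I-\mathbf C)=2$, we obtain $\det\mathbf X(t)=2Z(t)^2e^{t\sum_j\mu_j}$. The right side never vanishes, so $\mathbf X$ remains invertible. Finally, $q(t)=q_i$ on $(t_{i-1},t_i]$, so $\mathbf X(t_N)$ is the matrix in (11). ∎

### E. Proof of Theorem 3

Identify each packet with its generation time $g$, and give it service times $S_{g,1},S_{g,2},\dots$ in advance. Define its *position* at level $j$ by
$$X_g(j)=g+\sum_{i\le j}(S_{g,i}-m).$$
The packet is *alive at level $j$* if it completes service at nodes $1,\dots,j$. In that case it leaves node $j$ at time $X_g(j)+jm$. Packets that are alive at level $j$ have their positions in the order of their generation times.

Let $\mathcal F_j$ be generated by the generation times and the service times at nodes $1,\dots,j$. The set of packets alive at level $j$ is $\mathcal F_j$-measurable. Given $\mathcal F_j$, the later service times are i.i.d.

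For a quantity $h$ attached to the packets alive at level $j$, let $\langle h\rangle_j$ be its expected sum per unit time. By stationarity, this does not change if the contributions are relocated by a shift-invariant rule. Put $r_j=\langle1\rangle_j>0$. Let $\gamma$ be the gap from the position of an alive packet to that of the next one, so that $\langle\gamma\rangle_j=1$.

The constants in the next three lemmas depend only on $\lambda$ and the law of $S$.

**Lemma 3.** *For $j\ge1$, $r_j\le Cj^{-1/2}$.*

*Proof:* At level $j$, the gaps with $\gamma\le2/r_j$ have intensity at least $r_j/2$. By the central limit theorem, there are $k_0$ and $c_0>0$ such that, for $k\ge k_0$, the difference of two independent $k$-step walks is below $-2\sqrt k$ with probability at least $c_0$. Take $k=k_0+\lceil r_j^{-2}\rceil$. The two packets bounding such a gap then have their positions reversed at level $j+k$ with probability at least $c_0$. In that case one of them has been discarded.

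Each packet bounds two gaps, so $r_{j+k}\le\beta r_j$ with $\beta=1-c_0/4$. The intensity therefore falls from $\lambda\beta^i$ to $\lambda\beta^{i+1}$ within $C\beta^{-2i}$ levels. Summing over $i$ proves the claim. ∎

**Lemma 4.** *For $\ell\ge1$ and $L>0$, $\big\langle\mathbf 1(|X_g(\ell)-g|>L)\big\rangle_\ell\le C\sqrt\ell/L^2$.*

*Proof:* Cut the levels at $1,2,4,\dots$ into blocks $i=0,\dots,I$, where $I=\lceil\log_2\ell\rceil$. Choose weights $w_i=c_12^{(i-I)/8}$, with $c_1>0$ an absolute constant such that $\sum_iw_i\le1$. A packet counted in the lemma moves more than $w_iL$ during some block $i$, and it is alive at the start of that block. Lemma 3 and Chebyshev's inequality bound the intensity by
$$\sum_{i\le I}C2^{-i/2}\frac{2^i}{w_i^2L^2}\le \frac{C2^{I/2}}{L^2}.\qquad∎$$

**Lemma 5.** *For $\delta>0$, $\varepsilon\in(0,1)$ and $\ell=\lfloor\varepsilon n\rfloor$,*
$$\limsup_{n\to\infty}\big\langle\gamma\,\mathbf 1(\gamma>\delta\sigma\sqrt n)\big\rangle_\ell\le C\sqrt\varepsilon/\delta .$$

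*Proof:* Put $L=\delta\sigma\sqrt n/3$. Let $\psi$ vanish on $(-\infty,L]$ and satisfy $\psi'(x)=\min(1,(x-L)^+/L)$. Then $\psi$ is nondecreasing and 1-Lipschitz, $\psi''\le1/L$, and $\psi(x)\ge x/2$ for $x\ge3L$. Put $\Psi_j=\langle\psi(\gamma)\rangle_j$.

Number the packets arriving at node $j$ in order, with arrival times $u_i$, service times $S_i$ and gaps $\gamma_i=u_{i+1}-u_i$. Each busy period produces exactly one departure, at its end. Suppose that one busy period ends at $d$, and that the next is started by packet $i+1$ and ends at $d'$.

- Under LCFS-PS, $d=u_i+S_i$. Also $d'\le u_{i+1}+S_{i+1}+\sum_lS_l$, where $l$ runs over the packets that preempt during the second busy period.
- Under LCFS-NP, $d'=u_{i+1}+S_{i+1}$. Also $d=u_i+S_i$ if packet $i$ was accepted, and $d>u_i$ if it found the node busy.

In both cases,
$$
\psi(d'-d)\le\psi(\gamma_i+S_{i+1}-S_i)+\sum_lS_l,
$$
where the sum involves only packets that found the node busy. Each such packet is used for at most one pair $(d,d')$.

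The packets that find the node busy have intensity $r_{j-1}-r_j$. Whether packet $l$ is one of them depends only on $\mathcal F_{j-1}$ and the service times of earlier packets, so it is independent of $S_l$. Taylor's formula also gives
$$\mathbb E\big[\psi(\gamma_i+S_{i+1}-S_i)\mid\mathcal F_{j-1}\big]\le\psi(\gamma_i)+\sigma^2/L.$$
Hence
$$
\Psi_j\le\Psi_{j-1}+\sigma^2r_{j-1}/L+m(r_{j-1}-r_j).
$$

Summing from a fixed level $j_0$ and using Lemma 3, we obtain $\Psi_\ell\le\Psi_{j_0}+mr_{j_0}+C\sqrt\ell/L$. As $n\to\infty$, we have $\Psi_{j_0}\le\langle\gamma\mathbf 1(\gamma>L)\rangle_{j_0}\to0$. Now let $j_0\to\infty$. ∎

Fix $\varepsilon\in(0,1/2]$ and $R>0$, and put $\ell=\lfloor\varepsilon n\rfloor$. *Rescaled* means divided by $\sigma\sqrt n$. Let $g_1<\dots<g_k$ be the packets alive at level $\ell$ whose rescaled positions lie in $[-R,R]$. By Lemma 3, $\mathbb Ek$ is bounded in $n$. Every subsequence thus has a further subsequence along which $k$ and these rescaled positions converge in law, to a random vector $(x_1,\dots,x_k)$. We work along such a subsequence.

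For a packet alive at level $\ell$, define its *carrier* at each level $j\ge\ell$ as follows. At level $\ell$, it is the packet itself. At level $j>\ell$, it is the packet that leaves node $j$ at the end of the busy period in which the previous carrier arrives.

Carriers are weakly ordered like the original packets, and once equal they remain equal. The packets with a common carrier at level $n$ thus form a consecutive set, which we call a *cluster*. The carrier is the last member of the cluster under LCFS-PS and the first under LCFS-NP. Let $c_i(j)$ be the carrier of $g_i$, and put $Y_i(j)=X_{c_i(j)}(j)$.

**Lemma 6.** *The rescaled $Y_i(n)$ and the indicators $\mathbf 1(c_i(n)=c_{i+1}(n))$ converge in law, jointly with the starting positions, to $\varphi_{1-\varepsilon}(x_i)$ and $\mathbf 1(\varphi_{1-\varepsilon}(x_i)=\varphi_{1-\varepsilon}(x_{i+1}))$. Here $\varphi_{1-\varepsilon}$ is independent of $(x_i)$.*

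*Proof:* Put
$$M_i(j)=Y_i(\ell)+\sum_{\ell<h\le j}(S_{c_i(h-1),h}-m).$$
Since $c_i(h-1)$ is $\mathcal F_{h-1}$-measurable, $M_i$ is a random walk given $\mathcal F_\ell$. We first show that

$$
\max_{i\le k}\ \max_{\ell\le j\le n}|Y_i(j)-M_i(j)|=o_{\mathbb P}(\sqrt n). \tag{13}
$$

Let $Q=[-R'\sigma\sqrt n,R'\sigma\sqrt n]$ for a large constant $R'$. Let $\mathcal A$ be the set of packets alive at level $\ell$ for which the interval $[\min_jX_g(j),\ \max_jX_g(j)+m]$, with $\ell\le j\le n$, meets $Q$. Let $S^*$ be the largest service time of these packets at nodes $\ell+1,\dots,n$.

By Doob's inequality, the length of this interval has second moment $O(n)$. Hence $\mathbb E|\mathcal A|\le r_\ell\,O(\sqrt n)=O(1)$. By the Cauchy–Schwarz inequality, for every $\eta>0$,
$$\mathbb P[S^*>\eta\sqrt n]\le r_\ell\,O(\sqrt n)\big(n\,\mathbb P[S>\eta\sqrt n]\big)^{1/2}\to0,$$
because $\mathbb ES^2<\infty$. Thus $|\mathcal A|^2S^*=o_{\mathbb P}(\sqrt n)$.

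At node $j$, measure time from $(j-1)m$. A packet can then be in service only during $[X_g(j-1),X_g(j)+m]$, an interval of length $S_{g,j}$. Suppose that $|\mathcal A|S^*<R'\sigma\sqrt n/2$. A busy period that meets $Q/2$ cannot leave $Q$, because its part inside $Q$ is covered by service intervals of packets in $\mathcal A$. It therefore involves only packets of $\mathcal A$ and lasts at most $|\mathcal A|S^*$.

The difference $Y_i-M_i$ changes only when the carrier changes. While $Y_i$ is in $Q/2$, each such change has size at most $|\mathcal A|S^*$ and discards a member of $\mathcal A$. Hence $|Y_i-M_i|\le|\mathcal A|^2S^*$ up to and including the first exit of $Y_i$ from $Q/2$. With probability tending to 1 as $R'\to\infty$, uniformly in $n$, all the walks $M_i$ stay in $Q/4$. This proves (13).

For $i<k$, let $\nu_i$ be the first level at which $c_i=c_{i+1}$, and put $\nu_k=\infty$. Let $\tilde M_i$ follow $M_i$ up to level $\nu_i$ and use fresh independent increments afterwards. At each level, the indices $i$ that still follow $M_i$ have distinct carriers. Given $\mathcal F_\ell$, the $\tilde M_i$ are therefore independent random walks. By Donsker's theorem and Skorokhod's representation, we may assume that their rescaled paths converge uniformly on $[0,1-\varepsilon]$ to independent Brownian motions $W_i$ started from $x_i$, and that the rescaled error in (13) tends to zero.

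The rescaled $Y_k$ converges to $\hat W_k=W_k$. Suppose that the rescaled $Y_{i+1}$ converges to a Brownian motion $\hat W_{i+1}$ constructed from $W_{i+1},\dots,W_k$. We have $Y_i=\tilde M_i+o(\sqrt n)$ up to level $\nu_i$. We also have $Y_i<Y_{i+1}$ before $\nu_i$ and $Y_i=Y_{i+1}$ from $\nu_i$ on.

Almost surely, $W_i-\hat W_{i+1}$ takes positive values immediately after its first zero, and this zero does not occur at time $1-\varepsilon$. If it occurs earlier, then $(\nu_i-\ell)/n$ converges to it. Otherwise $\nu_i>n$ for large $n$. The rescaled $Y_i$ thus converges to the path that follows $W_i$ until it meets $\hat W_{i+1}$, and follows $\hat W_{i+1}$ afterwards. This is the standard construction of coalescing Brownian motions, so downward induction on $i$ completes the proof. ∎

*Completion of the proof of Theorem 3.* By stationarity, we may observe the monitor at time $nm$. A packet $g$ alive at level $n$ has been delivered by then exactly when $X_g(n)\le0$, and its age is $nm-g$.

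Fix an integer $K$ and $\eta>0$. By Brownian scaling, the boundary process of $\varphi_{1-\varepsilon}$ can be written as $(\sqrt{1-\varepsilon}\,\zeta_i)$. Put $z_i=-\sqrt{1-\varepsilon}\,\zeta_i$, and let $z_0$ be the first jump point to the right of $z_1$. Almost surely, $\varphi_{1-\varepsilon}$ is positive on $(z_1,z_0)$ and negative on $(z_{i+1},z_i)$ for $i\ge1$.

Choose $R$ and $\delta<\eta$, independently of $\varepsilon\le1/2$, so that the following has probability at least $1-\eta$: the points $z_0,\dots,z_{K+2}$ lie in $(-R,R)$ and are more than $\delta$ apart.

We exclude two more events at level $\ell$. By Lemma 5, the probability that a rescaled gap longer than $\delta$ meets $[-R,R]$ is at most $(1+2R/\delta)C\sqrt\varepsilon/\delta+o(1)$. By Lemma 4, the probability that some $g_i$ has rescaled displacement $|X_{g_i}(\ell)-g_i|/(\sigma\sqrt n)>\delta$ is at most $CR\sqrt\varepsilon/\delta^2$.

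Outside these events, every closed subinterval of $[-R,R]$ of length $\delta$ contains some $x_j$. In particular, each interval $(z_{i+1},z_i)$ with $0\le i\le K+1$ contains some $x_j$. Almost surely, no $x_j$ is a jump point. Realize the convergence in Lemma 6 almost surely. For large $n$, the following then hold.

- Two of the packets $g_j$ belong to the same cluster exactly when their limits $x_j$ lie in the same constancy interval of $\varphi_{1-\varepsilon}$.
- The clusters corresponding to $i=1,\dots,K$ have no members outside $\{g_1,\dots,g_k\}$, since they are flanked by members of other clusters.
- The carriers of these $K$ clusters have been delivered, and the carrier for $i=0$ has not. They are therefore the $K$ most recently delivered packets.

The carrier of cluster $i$ is its last member under LCFS-PS and its first member under LCFS-NP. Its rescaled generation time is accordingly within $2\delta+o(1)$ of $z_i$, or of $z_{i+1}$.

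Letting $n\to\infty$, then $\varepsilon\to0$, and then $\eta\to0$, we conclude that $((T_i-nm)/(\sigma\sqrt n))_{i\le K}$ converges in law. The limit is $(\zeta_i)_{i\le K}$ under LCFS-PS and $(\zeta_{i+1})_{i\le K}$ under LCFS-NP. The variables $\kappa_c$ are finite and independent of $(T_i)$, and their joint law does not depend on $n$. The convergence of $(T_{\kappa_c})_c$ follows. The formulas for the limits follow from Lemma 1, exactly as in the proof of Theorem 1. ∎

### F. Proof of Theorem 4

We use Reimer's inequality [20]. For a product measure on a finite product space, it states that $\mathbb P[A\,\square\,A']\le\mathbb P[A]\,\mathbb P[A']$. Here $A\,\square\,A'$ is the event that there are two disjoint sets of coordinates whose values force $A$ and $A'$, respectively.

The truncated ages $\min(\Delta_{c,d},L)$ depend only on the clocks in $[-L,0]$. Divide this interval into equal slots, and introduce the following independent finite-valued coordinates:

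- for each relay $v$ and each slot, the first clock into $v$ that rings in the slot, if any;
- for each clock $(v\to d)$ and each slot, whether it rings in the slot.

Run the network on these coordinates from void relays. A copy uses the content at the end of the previous slot, and a read uses the content at the end of the current slot. As the slot length tends to zero, the resulting truncated ages converge almost surely to the true ones.

Let $A$ and $A'$ be decreasing events in the slotted ages of the sources in $I$ and $J$, respectively, and suppose that both occur. For each pair $(c,d)$ with age below $L$, take a read of the freshest packet of $c$ by $d$, and trace this packet backward to its generation. Collect the coordinate of the read and the coordinates of all (relay, slot) pairs on the trace. Their values force the age of $c$ at $d$ to be at most its present value. The coordinates collected for $I$ thus force $A$, and those collected for $J$ force $A'$.

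Two traces that share a coordinate coincide from there backward, so they end at the same source. The two collections are therefore disjoint. Reimer's inequality gives $\mathbb P[A\cap A']\le\mathbb P[A]\,\mathbb P[A']$.

Integrating over the sublevel sets of $h_1$ and $h_2$ proves the covariance inequality for the slotted truncated ages. Let the slot length tend to zero, and then let $L\to\infty$. ∎
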